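\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bu}{\mathbf u}
\newcommand{\cK}{\mathcal K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
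\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of Leaves of Foliated Projective Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\PSL(4,\R)$ Hitchin representation determines a circle of planar convex domains, the leaves of its properly convex foliated projective structure. Nolte proved that these are all projectively equivalent only for Fuchsian representations. We classify the projective equivalences between leaves. Outside the Fuchsian locus, any projective map taking a boundary arc of one leaf into the boundary of another is induced by a projective equivalence of the entire limit curves. So a single arc determines the representation up to commensurability, and determines the leaf up to the action of a finite extension of the surface group. We prove the same for all osculating subquotients of $\PSL(n,\R)$ Hitchin representations, with an exact list of exceptions.

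As an application, in every dimension $d\ge2$ we find continuum many non-point minimal closed sets of strictly convex domains in Benz\'ecri's space $\fC(\RP^d)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed orientable surface $S$ of genus at least $2$. Each $\rho\in\Hit_4(S)$ has a \emph{leaf map} $\fs_\rho$ from the circle $\partial\Gamma$ to the space $\fC(\RP^2)$ of projective classes of properly convex domains. This map is constant on $\Gamma$-orbits. We show that, unless $\rho$ is Fuchsian, it is injective up to symmetry and any one of its values recovers $\rho$ up to commensurability.

To be precise, let $\xi=(\xi^1,\xi^2,\xi^3)$ be the Frenet curve of $\rho$. For $x\in\partial\Gamma$, the point $\xi^1(x)$ and the points $\xi^2(y)\cap\xi^3(x)$, $y\ne x$, form the boundary of a properly convex domain $C_x$ in the projective plane $\xi^3(x)$. These domains are the developed leaves of the foliated projective structure that Guichard and Wienhard \cite{GW} attach to $\rho$, and $\fs_\rho(x)=[C_x]$. If $\rho$ is Fuchsian, they are ellipses.

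Nolte \cite[Theorem 1.1]{N1} proved that for non-Fuchsian $\rho$ the image of $\fs_\rho$ is uncountable, and that no leaf is divisible, is a closed point of $\fC(\RP^2)$, or has non-discrete automorphism group. This leaves open which leaves are equivalent, what their symmetries are, and whether different representations can share a leaf. The following theorem answers all three questions. Primes refer to a second surface and representation.

\begin{theorem}\label{thm:main}
Let $\rho\in\Hit_4(S)$ be non-Fuchsian, let $\rho'\in\Hit_4(S')$, and let $x\in\partial\Gamma$, $x'\in\partial\Gamma'$. Suppose a projective isomorphism $A:\xi^3(x)\to\xi'^3(x')$ maps some nonempty open arc of $\partial C_x$ into $\partial C'_{x'}$. Then $A$ is induced by a unique $g\in\PGL(4,\R)$ such that
\[ g\,\xi(\partial\Gamma)=\xi'(\partial\Gamma')\qquad\text{and}\qquad g\,\xi(x)=\xi'(x'). \]
Moreover, $g\rho(\Gamma)g^{-1}$ and $\rho'(\Gamma')$ are commensurable.
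\end{theorem}

Two subgroups are \emph{commensurable} if their intersection has finite index in both. Any $g$ as above maps $C_x$ onto $C'_{x'}$, and passing to a finite cover of $S$ does not change $\xi$. So the conclusion cannot be strengthened. Let $\widehat\Gamma_\rho$ be the group of projective transformations preserving $\xi(\partial\Gamma)$. It acts on $\partial\Gamma$ through $\xi$.

\begin{corollary}\label{cor:fibers}
Let $\rho\in\Hit_4(S)$ be non-Fuchsian. Then $\rho(\Gamma)$ has finite index in $\widehat\Gamma_\rho$, and:
\begin{enumerate}
\item The fibers of $\fs_\rho$ are exactly the $\widehat\Gamma_\rho$-orbits in $\partial\Gamma$.
\item The projective automorphism group of $C_x$ is the stabilizer of $x$ in $\widehat\Gamma_\rho$. It is trivial for all but countably many $x$. It is $\Z$ or $\Z\times\Z/2$ if $x$ is fixed by a nontrivial element of $\Gamma$, and has order at most $2$ otherwise.
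\item For $\rho'\in\Hit_4(S')$, the images of $\fs_\rho$ and $\fs_{\rho'}$ are equal if $\rho'(\Gamma')$ is commensurable with a conjugate of $\rho(\Gamma)$, and are disjoint otherwise.
\end{enumerate}
\end{corollary}

The dimension $4$ is not essential. For $\rho\in\Hit_n(S)$ and $0\le i<j\le n$, the Frenet curve induces a closed convex curve $L_x\subset\PP(V_x)$, where $V_x=\xi^j(x)/\xi^i(x)$ (see \S\ref{ss:leaves}). We call it the \emph{leaf of type $(i,j)$} at $x$. For $n=4$ the leaf of type $(0,3)$ is $\partial C_x$. If $j-i\le2$ then $L_x=\PP(V_x)$, and if $j-i=n$ then $L_x$ does not depend on $x$. The next theorem covers all other types. Call $\rho$ \emph{exceptional for $(i,j)$} if it is Fuchsian, or if $j-i=3$, $i+j=n$, and $\rho$ preserves a nondegenerate quadratic form.

\begin{theorem}\label{thm:general}
Let $\rho\in\Hit_n(S)$ and $3\le j-i\le n-1$. If $\rho$ is exceptional for $(i,j)$, then all of its leaves of type $(i,j)$ are rational normal curves. Otherwise, Theorem \ref{thm:main} and Corollary \ref{cor:fibers} hold with $n$ in place of $4$, with $\PP(V_x)$ in place of $\xi^3(x)$, and with the leaves $L_x$ of type $(i,j)$ in place of $\partial C_x$.
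\end{theorem}

Benz\'ecri asked whether every minimal nonempty closed subset of $\fC(\RP^d)$ is a point \cite[\S V.3]{Bz}. Nolte's theorem, with an argument of Benoist, gave a negative answer \cite[Theorem 1.3]{N1}. For $d\ge3$ those examples are cones. Our classification distinguishes enough domains to give many examples that are strictly convex.

\begin{theorem}\label{thm:benzecri}
For every $d\ge2$, the space $\fC(\RP^d)$ contains continuum many pairwise disjoint minimal closed sets, each of which consists of continuum many classes of strictly convex domains with $C^1$ boundary.
\end{theorem}

\subsection{Shapes of Leaves}
The representation can be recovered even from the smooth type of an arc.

\begin{theorem}\label{thm:smooth}
Let $\rho\in\Hit_4(S)$ be non-Fuchsian, and let $\Phi$ be a $C^2$ diffeomorphism between open subsets of projective planes, defined near an open arc $\beta\subset\partial C_x$. If $\Phi(\beta)$ lies in the boundary of a leaf of some $\rho'\in\Hit_4(S')$, then $\rho'(\Gamma')$ is commensurable with a conjugate of $\rho(\Gamma)$. Also, $\Phi(\beta)$ never lies in the limit curve of a representation in $\Hit_3(S')$.
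\end{theorem}

This is false for $C^1$ diffeomorphisms, since all $C^1$ arcs are locally $C^1$ equivalent. Unlike Theorem \ref{thm:main}, it makes no claim about which leaf contains $\Phi(\beta)$.

\subsection{Outline of Proof of Theorem \ref{thm:general}}
Each simple root of $\mathfrak{sl}(n,\R)$ gives an affine coordinate on $\partial\Gamma-\{x\}$, depending equivariantly on $x$. A leaf involves at least two roots. A projective map between arcs of leaves induces a homeomorphism $h$ between arcs of $\partial\Gamma$ and $\partial\Gamma'$ that is asymptotically affine, at small scales, in all the corresponding coordinates.

The main step is a rigidity theorem for such maps (Theorem \ref{thm:affine}). Two different affine coordinates have no common symmetry close to the identity. By magnifying, we deduce that two asymptotically affine maps that are close must coincide. So the renormalizations $\gamma'h\gamma^{-1}$ are eventually equal to their limits. This forces $h$ to extend to the circle and to conjugate finite index subgroups of $\Gamma$ and $\Gamma'$.

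The conjugacy preserves two eigenvalue gaps, and Benoist's limit cone theorem then produces $g$. A last, algebraic argument shows that $g$ matches the base points $x$ and $x'$.

\subsection{Context and Related Results}

\subsubsection{Leaves}
To our knowledge, \cite{N1} is the strongest earlier result on projective equivalence of leaves. We take from it the use of the Baire category theorem, and the pairing of Benoist's theorem with the classification of Zariski closures. The proof in \cite{N1} slides along a continuous family of equivalences, which is not available when only one pair of leaves is given. Nolte later showed that the foliation by the $C_x$ is determined by the domain that it foliates \cite{N2}. A related rigidity statement is that a Hitchin representation with smooth limit curve is Fuchsian \cite{PS}.

\subsubsection{Rigidity on the Circle}
Equivariant families of affine structures are studied by Tholozan \cite{Th}, and our asymptotically affine maps are a version of the symmetric maps of Gardiner and Sullivan \cite{GS}. Magnifying a map with a cocompact group goes back to Mostow; see \cite{Tu}. Rigidity theorems of that kind assume that the map is equivariant, whereas here equivariance is a conclusion. Deducing it from discreteness of local symmetries is in the spirit of work of Levin and Przytycki on Julia sets \cite{LP}. The passage from eigenvalue data to conjugacy follows a standard pattern \cite{DK}.

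\medskip
\noindent\textbf{Organization.} Background on Hitchin representations and leaves is in \S\ref{s:background}. The rigidity theorem on the circle, which does not involve representations, is proved in \S\ref{s:affine}. The results stated above are proved in \S\ref{s:proofs}.

\section{Hitchin Representations and Their Leaves}\label{s:background}

\begin{notation}
We write $X=\partial\Gamma$ and $X'=\partial\Gamma'$, and $X^{(3)}$ for the space of ordered triples of distinct points of $X$. We write $\gamma_m\rightsquigarrow(x,y)$ if $\gamma_m\to x$ locally uniformly on $X-\{y\}$ and $\gamma_m^{-1}\to y$ locally uniformly on $X-\{x\}$.
\end{notation}

We use the following standard facts. The action of $\Gamma$ is minimal on $X$ and cocompact on $X^{(3)}$. Every sequence of distinct elements has a subsequence with $\gamma_m\rightsquigarrow(x,y)$ for some $x,y$. The pairs $(\gamma^+,\gamma^-)$ of attracting and repelling fixed points are dense in $X\times X$, so every pair $x\ne y$ arises in this way. Finally, if homeomorphisms of circles converge on a dense set to a homeomorphism, then they converge uniformly.

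\subsection{Frenet Curves}
A continuous map $\xi$ from $X$ to the full flags of $\R^n$ is a \emph{Frenet curve} if:
\begin{enumerate}
\item for distinct $y_1,\dots,y_r$ and $l=l_1+\dots+l_r\le n$, the sum $\xi^{l_1}(y_1)+\dots+\xi^{l_r}(y_r)$ is direct;
\item this sum converges to $\xi^l(y)$ as the distinct points $y_1,\dots,y_r$ converge to $y$.
\end{enumerate}
We set $\xi^0=0$ and $\xi^n=\R^n$. By (1), a projective map is determined by its values on any arc of $\xi^1$. By (2), a projective map that matches arcs of two Frenet curves in projective space also matches their flags. Guichard \cite{Gu1} proved that the dual $y\mapsto(\xi^{n-l}(y)^\perp)_l$ of a Frenet curve is a Frenet curve.

\begin{theorem}[Labourie \cite{La}, Guichard \cite{Gu2}]\label{thm:frenet}
A representation $\rho:\Gamma\to\PSL(n,\R)$ is Hitchin if and only if it has an equivariant Frenet curve $\xi$. In this case:
\begin{enumerate}
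\item for $\gamma\ne e$, the eigenvalues of $\rho(\gamma)$ have distinct moduli and $\xi(\gamma^+)$ is its attracting flag;
\item if $\gamma_m\rightsquigarrow(x,y)$, then $\rho(\gamma_m)F\to\xi(x)$ for every flag $F$ transverse to $\xi(y)$.
\end{enumerate}
\end{theorem}

Item (2) is a form of the Anosov property; see \cite[Theorems 1.1 and 1.4]{CZZ}.

\subsection{Leaves}\label{ss:leaves}
Fix $0\le i<j\le n$ with $k=j-i\ge2$. Transverse flags $E,F$ split $\R^n$ into the lines $\ell_p=F^p\cap E^{n-p+1}$. They induce a flag $[E]_F$ in $F^j/F^i$, whose $l$-dimensional member is the image of
\[ E^{n-j+l}\cap F^j=\ell_j\oplus\dots\oplus\ell_{j-l+1}. \]
For a Frenet curve $\xi$ and $x\in X$, define flags in $V_x=\xi^j(x)/\xi^i(x)$ by
\[ \xi_x(y)=[\xi(y)]_{\xi(x)}\quad(y\ne x),\qquad \xi_x^l(x)=\xi^{i+l}(x)/\xi^i(x). \]
The \emph{leaf of type $(i,j)$} at $x$ is $L_x=\xi^1_x(X)$. The next lemma is a form of the restriction and projection lemmas discussed in \cite[\S1.1.1]{N2}.

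\begin{lemma}[Leaves are Frenet]\label{lem:frenet}
The map $\xi_x$ is a Frenet curve in $V_x$.
\end{lemma}

\begin{proof}
Consider type $(1,n)$. The preimage in $\R^n$ of $\sum_s\xi_x^{l_s}(y_s)$ is $\xi^1(x)+\sum_s\xi^{l_s}(y_s)$ if no $y_s$ equals $x$. It is $\xi^{l_1+1}(x)+\sum_{s>1}\xi^{l_s}(y_s)$ if $y_1=x$. In both cases it has dimension $l+1$, where $l=\sum l_s\le n-1$. As all $y_s\to y$, it converges to $\xi^1(x)+\xi^l(y)$ if $y\ne x$, and to $\xi^{l+1}(x)$ if $y=x$. This proves continuity and both axioms. Type $(0,n-1)$ is dual to type $(1,n)$ for the dual curve. Every type is obtained by iterating these two operations.
\end{proof}

\subsection{Zariski Closures}
Let $G$ be the identity component of the Zariski closure of $\rho(\Gamma)$, and let $\fg$ be its Lie algebra. Neither changes on passing to a finite index subgroup.

\begin{theorem}[Guichard; see Sambarino \cite{Sa}]\label{thm:zariski}
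Let $\rho\in\Hit_n(S)$. Then $\rho(\Gamma)\subset G$. Up to conjugacy, $\fg$ is a principal $\mathfrak{sl}(2,\R)$ (the Fuchsian case), or $\mathfrak{sl}(n,\R)$, or $\mathfrak{sp}(n,\R)$ with $n$ even, or $\mathfrak{so}(m,m+1)$ with $n=2m+1$, or the split form of $\fg_2$ with $n=7$. Each acts by its irreducible $n$-dimensional defining representation.
\end{theorem}

\begin{theorem}[Benoist \cite{Be}]\label{thm:benoist}
The Jordan projections of a Zariski dense subgroup of a connected semisimple real linear group span a Cartan subspace.
\end{theorem}

For a matrix with eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_n|$, put $\alpha_p=\log|\lambda_p/\lambda_{p+1}|$. In each case of Theorem \ref{thm:zariski}, the restriction of $\alpha_p$ to $G$ is a simple root of $\fg$, evaluated on the Jordan projection. By Theorem \ref{thm:benoist}, $\alpha_p\circ\rho=\alpha_q\circ\rho$ on a finite index subgroup if and only if these two roots coincide. The coincidences for non-Fuchsian $\rho$ are:
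\begin{equation}\label{eq:roots}
\begin{array}{ll}
\mathfrak{sl}(n,\R): & \alpha_p=\alpha_q\iff p=q,\\
\mathfrak{sp}(n,\R),\ \mathfrak{so}(m,m+1): & \alpha_p=\alpha_q\iff p=q\text{ or }p+q=n,\\
\fg_2: & \alpha_1=\alpha_3=\alpha_4=\alpha_6\ne\alpha_2=\alpha_5.
\end{array}
\end{equation}
In particular, $\alpha_p=\alpha_{p+1}$ only when $n=2p+1$ and $\rho$ preserves a quadratic form. So if $j-i\ge3$ and $\rho$ is not exceptional for $(i,j)$, the functions $\alpha_{i+1}\circ\rho,\dots,\alpha_{j-1}\circ\rho$ are not all equal.

\section{Affine Families on the Circle}\label{s:affine}

In this section we prove that a local homeomorphism which is asymptotically affine for two different equivariant affine structures extends to a global isomorphism.

\subsection{Definitions and Statement}

\begin{definition}
An \emph{affine family} $u$ on $X$ assigns to each $\tau=(x,a,b)\in X^{(3)}$ a homeomorphism $u_\tau:X\to\R\cup\{\infty\}$ sending $x,a,b$ to $\infty,0,1$, so that:
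\begin{enumerate}
\item $u_\tau$ depends continuously on $\tau$ in the uniform topology;
\item $u_\tau u_\sigma^{-1}$ is affine whenever $\tau$ and $\sigma$ have the same first entry;
\item $u_{\gamma\tau}\circ\gamma=u_\tau$ for all $\gamma\in\Gamma$.
\end{enumerate}
A \emph{system} is a tuple $\bu=(u^1,\dots,u^r)$ of affine families. It is \emph{nondegenerate} if its members are not all equal.
\end{definition}

We write $u_x$ for any $u_\tau$ with first entry $x$. Fix systems $\bu$ on $X$ and $\bu'$ on $X'$ of the same length. A homeomorphism $\varphi:X\to X'$ is \emph{affine at $x$} if $u'^l_{\varphi\tau}\circ\varphi=u^l_\tau$ for all $l$ and for one, hence every, $\tau$ with first entry $x$. This condition is closed in the pair $(\varphi,x)$. We call $\varphi$ an \emph{isomorphism} if it is affine at every point, and write $\Aut(\bu)\supset\Gamma$ for the group of automorphisms of $\bu$.

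\begin{lemma}[Zooming]\label{lem:zoom}
Suppose $a_m\ne b_m$ both converge to $y$, the points $z_m$ stay outside a neighborhood of $y$, and $\gamma_m(z_m,a_m,b_m)\to(x,a,b)\in X^{(3)}$. Then $\gamma_m\rightsquigarrow(x,y)$.
\end{lemma}

\begin{proof}
The $\gamma_m$ leave every finite set, since $a\ne b$. Suppose a subsequence has $\gamma_m\rightsquigarrow(x_0,y_0)$. Then $y_0=y$, as otherwise $a=b=x_0$. Hence $x_0=\lim\gamma_mz_m=x$.
\end{proof}

A sequence $(a_m,b_m,c_m)$ \emph{collapses at $y$} if all three points converge to $y$, $a_m\ne b_m$, and $c_m$ lies in the short closed arc between $a_m$ and $b_m$. For such a sequence put
\[ u[a_m,b_m,c_m]=u_{(z_m,a_m,b_m)}(c_m)\in[0,1], \]
where $z_m$ stays outside a neighborhood of $y$. Up to a sequence tending to $0$, this does not depend on $z_m$. Indeed, by cocompactness any subsequence has a further subsequence on which Lemma \ref{lem:zoom} applies. Then $\gamma_m\tilde z_m\to x$ for any other choice $\tilde z_m$, and we conclude by invariance and continuity of $u$.

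\begin{definition}
Let $I\subset X$ be open and connected, and let $h_m$ be embeddings into $X'$ that converge locally uniformly to an embedding $h:I\to X'$. (Each compact subset of $I$ need only lie in the domain of $h_m$ for large $m$.) The sequence $(h_m)$ is \emph{flat} if
\[ u'^l[h_ma_m,h_mb_m,h_mc_m]-u^l[a_m,b_m,c_m]\to0 \]
for every $l$ and every sequence collapsing at a point of $I$. A single map is \emph{flat} if the constant sequence is.
\end{definition}

Flatness is local, and is preserved by taking subsequences and by composing with flat maps. The inverse of a flat map is flat. If homeomorphisms $\varphi_m$ are affine at $x$ and converge to a homeomorphism, then $(\varphi_m)$ is flat on $X-\{x\}$, as one sees using the base points $x$ and $\varphi_m(x)$. In particular, a homeomorphism that is affine at two points is flat on $X$.

\begin{theorem}[Rigidity of Flat Maps]\label{thm:affine}
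Let $\bu$ be nondegenerate. Then $\Gamma$ has finite index in $\Aut(\bu)$. Every flat map $h:I\to X'$ on a nonempty open arc extends to an isomorphism $\varphi:X\to X'$, and $\varphi\Gamma\varphi^{-1}$ is commensurable with $\Gamma'$.
\end{theorem}

\subsection{Renormalization}

\begin{lemma}[Magnification]\label{lem:magnify}
Let $(h_m)$ be flat on $I$ with limit $h$, and let $a_m\ne b_m$ converge to $y\in I$. Fix $z\ne y$ and $z'\ne h(y)$, and put $\tau_m=(z,a_m,b_m)$, $\tau'_m=(z',h_ma_m,h_mb_m)$. Then for each $l$,
\[ u'^l_{\tau_m'}\circ h_m\circ(u^l_{\tau_m})^{-1}\to\id\quad\text{locally uniformly on }\R. \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:zoom} and cocompactness, $(u^l_{\tau_m})^{-1}\to y$ uniformly on compact subsets of $\R$. So on any compact interval the displayed maps $M_m$ are eventually defined and increasing, and they fix $0$ and $1$. For $s_0<s_1<s_2$, flatness gives
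\[ \frac{M_m(s_1)-M_m(s_0)}{M_m(s_2)-M_m(s_0)}\to\frac{s_1-s_0}{s_2-s_0}. \]
Taking two of the three points to be $0$ and $1$ gives pointwise convergence. By monotonicity the convergence is locally uniform.
\end{proof}

\begin{lemma}[Renormalization]\label{lem:renorm}
Let $h$ be flat, and define $\tau_m,\tau_m'$ as in Lemma \ref{lem:magnify} with $h_m=h$. Suppose $\gamma_m\tau_m\to\tau=(x,a,b)\in X^{(3)}$ and $\gamma_m'\tau_m'\to\tau'\in X'^{(3)}$. Then $(\gamma'_mh\gamma_m^{-1})$ is a flat sequence on $X-\{x\}$. Its limit is a homeomorphism $\varphi:X\to X'$ that is affine at $x$ and sends $\tau$ to $\tau'$.

For any $y\in I$ and $x\ne y$, there exist sequences satisfying these hypotheses.
\end{lemma}

\begin{proof}
For each $l$, invariance gives
\[ \gamma'_mh\gamma_m^{-1}=(u'^l_{\gamma'_m\tau'_m})^{-1}\circ\big(u'^l_{\tau'_m}\,h\,(u^l_{\tau_m})^{-1}\big)\circ u^l_{\gamma_m\tau_m}. \]
By Lemma \ref{lem:magnify} this converges locally uniformly on $X-\{x\}$ to $\varphi=(u'^l_{\tau'})^{-1}u^l_\tau$. The left side does not depend on $l$, so $\varphi$ is affine at $x$.

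Let a sequence collapse at $w\ne x$. By Lemma \ref{lem:zoom}, its image under $\gamma_m^{-1}$ collapses at $y$. Apply flatness of $h$ to this image, with base points $z$ and $z'$, and translate by $\gamma_m$ and $\gamma'_m$. This gives the required limit with base points $\gamma_mz$ and $\gamma'_mz'$. These are admissible, as they converge to $x\ne w$ and $\varphi(x)\ne\varphi(w)$.

For the last claim, take $\gamma_m\rightsquigarrow(x,y)$ and put $a_m=\gamma_m^{-1}a$, $b_m=\gamma_m^{-1}b$ for distinct $a,b\ne x$. After passing to a subsequence, cocompactness provides $\gamma_m'$.
\end{proof}

\subsection{Discreteness}
Given affine families $u,v$ on $X$, call $f_\tau=v_\tau u_\tau^{-1}$ a \emph{profile}. It is an increasing homeomorphism of $\R$ fixing $0$ and $1$. The map $\tau\mapsto f_\tau$ is continuous and $\Gamma$-invariant, so the set $\cK$ of profiles is compact. Changing the last two entries of $\tau$ shows that if $f\in\cK$, $s\in\R$ and $t\ne0$, then $\cK$ contains
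\begin{equation}\label{eq:rescale}
f^{s,t}(\theta)=\frac{f(s+t\theta)-f(s)}{f(s+t)-f(s)}.
\end{equation}
For an affine map $T$ of $\R$, put $\|T\|=\max(|T(0)|,|T(1)-1|)$.

\begin{lemma}[No Small Symmetries]\label{lem:small}
Suppose $u\ne v$. Then:
\begin{enumerate}
\item No profile has a finite nonzero derivative at any point. In particular, no profile is Lipschitz on an interval.
\item There is $\epsilon\in(0,1/2)$ such that $fTf^{-1}$ is never affine when $f\in\cK$ and $T$ is affine with $0<\|T\|\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ has a finite nonzero derivative at $s$, then $f^{s,t}\to\id$ as $t\to0$, so $\id\in\cK$. The set of $x$ for which $v_xu_x^{-1}$ is affine is then nonempty, closed and invariant. By minimality $u=v$, a contradiction. A strictly increasing Lipschitz function has positive derivative somewhere, so (1) follows.

If (2) fails, there are $f_m\to f$ in $\cK$ and affine maps $T_m\to\id$, $T_m\ne\id$, with $f_mT_mf_m^{-1}$ affine. Write $T_m=\exp Y_m$ for affine vector fields $Y_m\to0$, and assume $Y_m/|Y_m|\to Y$. For each $t$, the powers $T_m^{\lfloor t/|Y_m|\rfloor}$ converge to $\exp(tY)$. So $f\exp(tY)f^{-1}$ is a continuous one-parameter group of affine maps, say $\exp(t\tilde Y)$. Choose $s$ with $Y(s)\ne0$. Then $\tilde Y(f(s))\ne0$, and the identity $f(\exp(tY)s)=\exp(t\tilde Y)f(s)$ shows that $f$ has derivative $\tilde Y(f(s))/Y(s)$ at $s$. This contradicts (1).
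\end{proof}

For the rest of this section $\bu$ is nondegenerate, and $u\ne v$ are two of its members.

\begin{proposition}[Convergence is Eventual Equality]\label{prop:gap}
Let $(h_m)$ be a flat sequence on $I$ whose limit $h$ is flat, and let $K\subset I$ be compact. Then $h_m=h$ on $K$ for all large $m$.
\end{proposition}

\begin{proof}
The sequence $g_m=h^{-1}h_m$ is flat from $\bu$ to $\bu$ and converges to the identity. Suppose that along a subsequence $g_m(a_m)\ne a_m$, with $a_m\to y\in K$. We will find a scale at which $g_m$ looks like an affine map of size exactly $\epsilon$, the constant of Lemma \ref{lem:small}.

Fix $z\ne y$ and put $\bar g_m=u_zg_mu_z^{-1}$ and $s_m=u_z(a_m)$. There are $r>0$ and $\delta_m\to0$ such that $|\bar g_m-\id|\le\delta_m$ on $[s_m,s_m+r]$ for large $m$. The function
\[ t\mapsto\frac1t\max\big(|\bar g_m(s_m)-s_m|,\ |\bar g_m(s_m+t)-(s_m+t)|\big) \]
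is continuous on $(0,r]$, is at most $\delta_m/t$, and tends to infinity as $t\to0$. So for large $m$ it equals $\epsilon$ at some $t_m\le\delta_m/\epsilon$. Put
\[ b_m=u_z^{-1}(s_m+t_m),\qquad\tau_m=(z,a_m,b_m),\qquad\sigma_m=(z,g_ma_m,g_mb_m). \]
Then $b_m\to y$, and the affine map $T_m=u_{\tau_m}u_{\sigma_m}^{-1}$ has $\|T_m\|=\epsilon$. Pass to a subsequence with $T_m\to T$ and $f_{\tau_m}\to f\in\cK$. We have
\[ f_{\sigma_m}\circ(u_{\sigma_m}g_mu_{\tau_m}^{-1})=(v_{\sigma_m}g_mv_{\tau_m}^{-1})\circ f_{\tau_m}, \]
and both bracketed maps tend to the identity by Lemma \ref{lem:magnify}. So $f_{\sigma_m}\to f$ as well. The maps $f_{\tau_m}T_mf_{\sigma_m}^{-1}=v_{\tau_m}v_{\sigma_m}^{-1}$ are affine and converge to $fTf^{-1}$. Since $\|T\|=\epsilon$, this contradicts Lemma \ref{lem:small}.
\end{proof}

\begin{corollary}[Unique Continuation]\label{cor:uc}
Two flat maps on a connected open set $I$ that agree on a nonempty open arc are equal.
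\end{corollary}

\begin{proof}
Otherwise the maps $h_1,h_2$ agree on one side of some $y\in I$, but on no neighborhood of $y$. The map $g=h_2^{-1}h_1$ is flat near $y$. Choose $b_m\to y$ on the side where $g$ is the identity, and $z\ne y$. After passing to a subsequence, choose $\gamma_m$ with $\gamma_m(z,y,b_m)\to(x,a,b)\in X^{(3)}$. Lemma \ref{lem:renorm}, with $z'=z$ and $\gamma'_m=\gamma_m$, shows that $(\gamma_mg\gamma_m^{-1})$ is flat on $X-\{x\}$. Its limit is affine at $x$ and fixes $(x,a,b)$, so it is the identity. By Proposition \ref{prop:gap}, $\gamma_mg\gamma_m^{-1}$ is the identity on a fixed neighborhood of $a=\lim\gamma_my$ for large $m$. So $g$ is the identity near $y$, a contradiction.
\end{proof}

\subsection{Extension}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
We first find a homeomorphism that is affine at every point of an arc. Fix a compact arc $J\subset X$ with nonempty interior. Let $x\notin J$. By Lemma \ref{lem:renorm} and Proposition \ref{prop:gap}, there are a homeomorphism $\varphi_x$ affine at $x$ and a pair $(\gamma,\gamma')\in\Gamma\times\Gamma'$ such that
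\begin{equation}\label{eq:J}
\gamma^{-1}J\subset I\qquad\text{and}\qquad\gamma'h\gamma^{-1}=\varphi_x\text{ on }J.
\end{equation}
There are countably many pairs. By the Baire category theorem, a single pair $(\gamma,\gamma')$ works for all $x$ in a dense subset $D$ of an open arc $U\subset X-J$.

Let $x,w\in D$ be distinct. The maps $\varphi_x$ and $\varphi_w$ are flat on the component of $X-\{x,w\}$ containing $J$, and agree on $J$. By Corollary \ref{cor:uc} they agree on the closure of this component, which contains $w$ and $X-U$. In particular $\varphi_x(w)=\varphi_w(w)$. So the restriction of $\varphi_x$ to $D$ does not depend on $x\in D$, and neither does its restriction to $U$. Thus all $\varphi_x$, $x\in D$, equal one homeomorphism $\varphi_0$. It is affine at every point of $U$, and so is flat on $X$.

Next we show that $\varphi_0$ is an isomorphism. Apply Lemma \ref{lem:renorm} to $\varphi_0$ at a point $y\in U$. We get homeomorphisms $\varphi_m=\gamma_m'\varphi_0\gamma_m^{-1}$ that form a flat sequence on some $X-\{x\}$ and converge there, hence uniformly, to a homeomorphism $\varphi_\infty$ affine at $x$. Any $w\ne x$ lies in $\gamma_mU$ for large $m$, and then $\varphi_m$ is affine at $w$. So $\varphi_\infty$ is an isomorphism. By Proposition \ref{prop:gap}, some $\varphi_m$ agrees with $\varphi_\infty$ on an arc. Both are flat on $X$, so they are equal by Corollary \ref{cor:uc}. Hence $\varphi_0$ is an isomorphism. By \eqref{eq:J} and Corollary \ref{cor:uc}, the isomorphism $\varphi=\gamma'^{-1}\varphi_0\gamma$ extends $h$.

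Finally, suppose $g_m\in\Aut(\bu)$ lie in distinct cosets $\Gamma g_m$. Fix $\tau\in X^{(3)}$. After changing representatives and passing to a subsequence, $g_m\tau\to\sigma\in X^{(3)}$. Then $g_m=u_{g_m\tau}^{-1}u_\tau$ converges uniformly to $u_\sigma^{-1}u_\tau$, which is an automorphism. The sequence is flat on $X$, so it is eventually constant by Proposition \ref{prop:gap}. This contradiction shows that $\Gamma$ has finite index in $\Aut(\bu)$. As $\bu'$ is isomorphic to $\bu$, it is also nondegenerate. So $\varphi\Gamma\varphi^{-1}$ and $\Gamma'$ both have finite index in $\Aut(\bu')$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proofs}

We apply Theorem \ref{thm:affine} to leaves in \S\ref{ss:rootfam}--\ref{ss:conj} and treat base points in \S\ref{ss:base}. Planar leaves are studied further in \S\ref{ss:planar}.

\subsection{Root Families}\label{ss:rootfam}
Let $E,F$ be transverse flags in $\R^n$ and $1\le p\le n-1$. The image of $\ell_{p+1}$ is a point
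\[ \pr^p_F(E)\in\PP(F^{p+1}/F^{p-1})-\{F^p/F^{p-1}\} \]
of an affine line. If $i<p<j$ and $\bar F$ is the flag $(F^{i+l}/F^i)_l$ of $F^j/F^i$, then the splitting into the lines $\ell_p$ shows that
\begin{equation}\label{eq:compat}
\pr^p_F(E)=\pr^{p-i}_{\bar F}([E]_F).
\end{equation}

Let $\rho$ be Hitchin. By Lemma \ref{lem:frenet} for type $(p-1,p+1)$, the map $y\mapsto\pr^p_{\xi(x)}(\xi(y))$ extends to a homeomorphism from $X$ to a projective line, sending $x$ to the point at infinity. Normalizing it to send $a,b$ to $0,1$ defines $u^p_{(x,a,b)}$. Its value at $y\ne x$ is continuous in $(x,a,b)$, so $u^p$ is an affine family. By Theorem \ref{thm:frenet}(1),
\begin{equation}\label{eq:slope}
\gamma\text{ acts in the coordinate }u^p_{\gamma^+}\text{ as an affine map of slope }e^{\alpha_p(\rho(\gamma))}.
\end{equation}
The \emph{system of type $(i,j)$} is $(u^{i+1},\dots,u^{j-1})$. By \eqref{eq:slope} and the discussion after \eqref{eq:roots}, it is nondegenerate when $j-i\ge3$ and $\rho$ is not exceptional for $(i,j)$.

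\begin{lemma}[Arbitrary Base Flags]\label{lem:baseflag}
Let $(a_m,b_m,c_m)$ collapse at $y$, and let $F$ be any flag transverse to $\xi(y)$. Put $P=\pr^p_F\circ\xi$. Then
\[ \frac{P(c_m)-P(a_m)}{P(b_m)-P(a_m)}-u^p[a_m,b_m,c_m]\to0. \]
\end{lemma}

\begin{proof}
Fix $z\ne y$. Any subsequence has a further subsequence with $\gamma_m(z,a_m,b_m)\to(x,a,b)\in X^{(3)}$ and $\gamma_mc_m\to c\ne x$. By Lemma \ref{lem:zoom} and Theorem \ref{thm:frenet}(2), $\rho(\gamma_m)F\to\xi(x)$. The displayed quotient is a projectively invariant function of the four flags $F,\xi(a_m),\xi(b_m),\xi(c_m)$. This function is defined and continuous near $(\xi(x),\xi(a),\xi(b),\xi(c))$. So both terms converge to $u^p_{(x,a,b)}(c)$.
\end{proof}

\subsection{From Arcs to Conjugacies}\label{ss:conj}
The next proposition allows the dimensions and types to differ, and allows $k=n$ or $k=n'$.

\begin{proposition}[Arcs Determine Representations]\label{prop:arcs}
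Let $\rho\in\Hit_n(S)$ and $\rho'\in\Hit_{n'}(S')$. Let $L_x$ and $L'_{x'}$ be leaves of types $(i,j)$ and $(i',j')$, with $j-i=j'-i'=k\ge3$. Suppose $\rho$ is not exceptional for $(i,j)$, and a projective isomorphism $A:\PP(V_x)\to\PP(V'_{x'})$ maps a nonempty open arc of $L_x$ into $L'_{x'}$. Then there are a homeomorphism $\varphi:X\to X'$ and a finite index subgroup $\Gamma_0<\Gamma$ such that:
\begin{enumerate}
\item $A\xi_x=\xi'_{x'}\circ\varphi$ on a nonempty open arc.
\item $\varphi\Gamma_0\varphi^{-1}$ is a finite index subgroup of $\Gamma'$. The representation $\sigma(\gamma)=\rho'(\varphi\gamma\varphi^{-1})$ of $\Gamma_0$ satisfies $\alpha_{i+l}\circ\rho=\alpha_{i'+l}\circ\sigma$ for $0<l<k$.
\item Either $n=n'$, or $\{n,n'\}=\{4,5\}$ and $\fg,\fg'$ are $\mathfrak{sp}(4,\R)$ and $\mathfrak{so}(2,3)$ in some order.
\item If $n=n'$, there is $g\in\PGL(n,\R)$ with $\sigma=g\rho g^{-1}$ on $\Gamma_0$ and $\xi'\circ\varphi=g\xi$.
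\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:frenet}, there are an open arc $I$ and an embedding $h:I\to X'$ with $A\xi_x=\xi'_{x'}\circ h$ on $I$, as maps to flags. Shrink $I$ so that $x\notin I$ and $x'\notin h(I)$.

We claim $h$ is flat for the systems of types $(i,j)$ and $(i',j')$. Let $\bar F=A\xi_x(x)$. Let $F$ be the flag of $\R^{n'}$ with $F^p=\xi'^p(x')$ for $p\le i'$ and for $p\ge j'$, and with $F^{i'+l}/F^{i'}=\bar F^l$. Let $y\in I$. Then $\xi'(hy)$ is transverse to $\xi'(x')$, and $\xi'_{x'}(hy)=A\xi_x(y)$ is transverse to $\bar F$. Together these imply that $\xi'(hy)$ is transverse to $F$, and $[\xi'(hy)]_F=\xi'_{x'}(hy)$. By \eqref{eq:compat}, $A$ induces an isomorphism of affine lines that sends
\[ \pr^{i+l}_{\xi(x)}(\xi(y))\quad\text{to}\quad\pr^{i'+l}_F(\xi'(hy))\qquad\text{for all }y\in I. \]
The claim now follows from Lemma \ref{lem:baseflag} for $\rho'$. Theorem \ref{thm:affine} extends $h$ to an isomorphism $\varphi$. This gives (1) and, by \eqref{eq:slope}, also (2).

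Let $\mathfrak l\subset\fg\oplus\fg'$ be the Lie algebra of the Zariski closure of $(\rho,\sigma)(\Gamma_0)$. It surjects onto both factors, which are simple. So $\mathfrak l$ is either $\fg\oplus\fg'$ or the graph of an isomorphism $\theta:\fg\to\fg'$. In the first case, the relation $\alpha_{i+1}\circ\rho=\alpha_{i'+1}\circ\sigma$ contradicts Theorem \ref{thm:benoist}. So $\mathfrak l$ is a graph, and as it is normalized by $(\rho,\sigma)(\Gamma_0)$,
\begin{equation}\label{eq:ad}
\Ad\,\sigma(\gamma)\circ\theta=\theta\circ\Ad\,\rho(\gamma)\qquad(\gamma\in\Gamma_0).
\end{equation}
Since $\rho$ is not Fuchsian, $\fg$ has rank at least $2$. The only isomorphism between different entries of rank at least $2$ in Theorem \ref{thm:zariski} is $\mathfrak{sp}(4,\R)\cong\mathfrak{so}(2,3)$. This gives (3).

If $n=n'$, then $\fg$ and $\fg'$ are conjugate. The complex simple Lie algebras of types $B$, $C$ and $G_2$ have only inner automorphisms, and real representations that are equivalent over $\mathbb C$ are equivalent over $\R$. So for some real $g$, either $\theta=\Ad\,g$, or $\fg=\mathfrak{sl}(n,\R)$ and $\theta(Y)=-gY^{T}g^{-1}$. By \eqref{eq:ad} and Schur's lemma, $\sigma=g\rho g^{-1}$ in the first case and $\sigma=g(\rho^{T})^{-1}g^{-1}$ in the second. In the second case, (2) and \eqref{eq:roots} give $i+l=n-i'-l$ for both $l=1$ and $l=2$, which is absurd. So $\sigma=g\rho g^{-1}$. Then $\xi'\circ\varphi=g\xi$ at attracting fixed points, and hence everywhere.
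\end{proof}

\subsection{Base Points}\label{ss:base}
All leaves of $\rho$ are parametrized by $X$, so any two are canonically identified. It remains to show that this identification is not projective on any arc.

\begin{proposition}[Sliding is Not Projective]\label{prop:base}
Let $3\le k=j-i<n$, and suppose $\rho$ is not exceptional for $(i,j)$. If a projective isomorphism $A:\PP(V_x)\to\PP(V_z)$ satisfies $A\xi_x^1=\xi_z^1$ on a nonempty open arc, then $x=z$.
\end{proposition}

We need two lemmas. Let $Z$ be the Zariski closure of $\xi(X)$ in the real flag variety. It is invariant under $\rho(\Gamma)$, and hence under $G$. Let $B_w<G$ be the stabilizer of $\xi(w)$, with Lie algebra $\fb_w$.

\begin{lemma}[Arcs are Zariski Dense]\label{lem:dense}
For every nonempty open arc $I$, the set $\xi(I)$ is Zariski dense in $Z$.
\end{lemma}

\begin{proof}
The Zariski topology is Noetherian. So after shrinking $I$, the images of all nonempty open subarcs of $I$ have the same Zariski closure $Z_0$. Choose $\gamma$ with $\gamma^+\in I$, and an open arc $J$ with $\gamma^+\in\gamma J\subset J\subset I$. Then $\rho(\gamma)Z_0=Z_0$. The arcs $\gamma^{-m}J$ cover $X-\{\gamma^-\}$, so $Z_0$ contains $\xi(X)$.
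\end{proof}

\begin{lemma}[Opposite Stabilizers]\label{lem:opposite}
If $x\ne z$, then $\fb_x+\fb_z=\fg$.
\end{lemma}

\begin{proof}
Take orthogonal complements in $\fg$ for the trace form, which is nondegenerate. We claim that for each $w\in X$, every element of $\fb_w^\perp$ maps each $\xi^p(w)$ into $\xi^{p-1}(w)$.

If $w=\gamma^+$, split $\fg=\fg_+\oplus\fg_0\oplus\fg_-$ according to whether the eigenvalues of $\Ad\,\rho(\gamma)$ have modulus greater than, equal to, or less than $1$. In an ordered eigenbasis of $\rho(\gamma)$, the summands consist of strictly upper triangular, diagonal, and strictly lower triangular matrices. So $\fb_w=\fg_+\oplus\fg_0$ and $\fb_w^\perp=\fg_+$, as claimed. For general $w$, choose attracting fixed points $w_m\to w$ such that $\fb_{w_m}$ converges to a subspace $\mathfrak p$. Then $\mathfrak p\subset\fb_w$, so $\fb_w^\perp\subset\mathfrak p^\perp=\lim\fb_{w_m}^\perp$, and the claim follows.

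A matrix that is strictly triangular for two transverse flags is zero. So $\fb_x^\perp\cap\fb_z^\perp=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Suppose $x\ne z$. We will show that $\xi_x$ is itself the Frenet curve of a Hitchin representation.

Any nonempty Zariski open subset of $Z$ contains an arc of $\xi$. By Lemma \ref{lem:dense} it is Zariski dense, so $Z$ is irreducible. Let $\pi_w(E)\in\PP(V_w)$ be the line of the flag $[E]_{\xi(w)}$. This defines a $B_w$-equivariant rational map on $Z$. By hypothesis and Lemma \ref{lem:dense}, $A\pi_x=\pi_z$ as rational maps on $Z$.

Consider the subgroup of those $g\in G$ for which there is $\psi\in\PGL(V_x)$ with $\pi_x\circ g=\psi\circ\pi_x$ as rational maps on $Z$. It contains $B_x$, and it contains $B_z$ because $\pi_x=A^{-1}\pi_z$. By Lemma \ref{lem:opposite} it has nonempty interior, so it equals $G$. Thus for each $\gamma\in\Gamma$ there is $\psi(\gamma)\in\PGL(V_x)$ with
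\[ \xi^1_x(\gamma y)=\psi(\gamma)\,\xi^1_x(y). \]
This holds on a dense set of $y$ by Lemma \ref{lem:dense}, hence for all $y$ by continuity. It determines $\psi(\gamma)$, so $\psi$ is a homomorphism. By Theorem \ref{thm:frenet}, the restriction of $\psi$ to a subgroup of index at most $2$ is a Hitchin representation of dimension $k$, with Frenet curve $\xi_x$.

So $L_x$ is a leaf of type $(i,j)$ for $\rho$ and also a leaf of type $(0,k)$ for $\psi$. Apply Proposition \ref{prop:arcs} to the identity map. As $k<n$, item (3) forces $n=5$ and $k=4$, with $\fg=\mathfrak{so}(2,3)$ and $\psi$ symplectic. Then $\alpha_1\circ\psi=\alpha_3\circ\psi$, and item (2) gives $\alpha_{i+1}\circ\rho=\alpha_{i+3}\circ\rho$ on a finite index subgroup. By \eqref{eq:roots} this requires $2i+4=5$, a contradiction.
\end{proof}

\subsection{Planar Leaves}\label{ss:planar}
Let $j-i=3$, and form the profiles $f_\tau\in\cK$ of $u=u^{i+2}$ and $v=u^{i+1}$. Put $H_\tau(s)=\int_0^sf_\tau$.

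\begin{lemma}[Leaves as Graphs]\label{lem:graph}
Let $\tau$ have first entry $x$. In suitable coordinates $(s,t)$ on the affine chart $\PP(V_x)-\xi_x^2(x)$, the curve $L_x-\{\xi^1_x(x)\}$ is the graph $t=H_\tau(s)$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\xi^1_x(x)$ is the vertical direction. By \eqref{eq:compat}, up to affine maps of $\R$, $u_\tau(y)$ is the $s$-coordinate of $\xi_x^1(y)$ and $v_\tau(y)$ is the slope of the tangent line $\xi^2_x(y)$. A change of coordinates of the form $(s,t)\mapsto(c_1s+c_2,\,c_3t+c_4s+c_5)$ removes these two affine maps and the constant of integration.
\end{proof}

\begin{proposition}[Smooth to Projective]\label{prop:smooth}
Let $L_x$ and $L'_{x'}$ be planar leaves of Hitchin representations $\rho$ and $\rho'$, where $\rho$ is not exceptional for the type of $L_x$. Suppose a $C^2$ diffeomorphism $\Phi$ between open subsets of planes maps a nonempty open arc of $L_x$ into $L'_{x'}$. Then some leaf of $\rho$ is projectively equivalent to some leaf of $\rho'$, of the same respective types.
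\end{proposition}

\begin{proof}
After shrinking the arc, $\Phi=(\Phi^1,\Phi^2)$ maps part of the graph of $H=\int f$ into the graph of $\tilde H=\int\tilde f$, for profiles $f\in\cK$ and $\tilde f\in\cK'$. The function $\phi(s)=\Phi^1(s,H(s))$ is $C^1$. Its derivative does not vanish, since $d\Phi$ sends tangent vectors of one graph to tangent vectors of the other. Comparing slopes gives
\[ \tilde f(\phi(s))=\Psi(s,H(s),f(s)),\qquad\Psi(s,t,p)=\frac{\Phi^2_s+p\,\Phi^2_t}{\Phi^1_s+p\,\Phi^1_t}. \]
Near the points in question $\Psi$ is $C^1$, and $\Psi_p=\det d\Phi/(\Phi^1_s+p\,\Phi^1_t)^2\ne0$.

By Lemma \ref{lem:small}(1), there are $s_m$ converging in the domain of $\phi$ and positive $t_m\to0$ such that $\delta_m=f(s_m+t_m)-f(s_m)$ satisfies $\delta_m/t_m\to\infty$. We may assume $f^{s_m,t_m}\to f_\infty\in\cK$. Over an interval of length $O(t_m)$, the first two arguments of $\Psi$ vary by $o(\delta_m)$. So there is $c\ne0$ such that for each $\theta\in\R$,
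\[ \tilde f(\phi(s_m+t_m\theta))-\tilde f(\phi(s_m))=c\,\delta_m\big(f_\infty(\theta)+o(1)\big). \]
Put $\tilde s_m=\phi(s_m)$ and $\tilde t_m=\phi(s_m+t_m)-\phi(s_m)$. Then $\phi(s_m+t_m\theta)=\tilde s_m+\tilde t_m\theta_m$ with $\theta_m\to\theta$. Dividing by the case $\theta=1$ gives $\tilde f^{\tilde s_m,\tilde t_m}(\theta_m)\to f_\infty(\theta)$. As $\cK'$ is compact, $f_\infty\in\cK\cap\cK'$. Now apply Lemma \ref{lem:graph}.
\end{proof}

\subsection{Deduction of Results}
Theorem \ref{thm:main} and Corollary \ref{cor:fibers} are the case $n=4$, $(i,j)=(0,3)$ of Theorem \ref{thm:general}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We begin with the exceptional cases. If $\rho$ is Fuchsian, identify $\R^n$ with the binary forms of degree $n-1$, so that $\xi^p(y)$ consists of the multiples of the $(n-p)$th power of a linear form $\lambda_y$. Then $\xi^1_x(y)$ is spanned by $\lambda_x^{n-j}\lambda_y^{j-1}$ modulo $\lambda_x^{n-i}$. For $\lambda_y=\lambda_z+t\lambda_x$ with $z\ne x$ fixed, its coordinates are $\binom{j-1}{l}t^l$, $0\le l<j-i$. This is a rational normal curve. In the other exceptional case, $\xi^{n-p}=(\xi^p)^\perp$ at attracting fixed points, hence everywhere. So $V_x=\xi^i(x)^\perp/\xi^i(x)$ inherits a nondegenerate quadratic form. The subspaces $\xi^{n-j+1}(y)=\xi^{i+1}(y)$ are isotropic, so $L_x$ is the conic of isotropic lines.

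Now suppose $\rho$ is not exceptional, and let $A$ be as in Theorem \ref{thm:main}. Take $\varphi$ and $g$ from Proposition \ref{prop:arcs}. Then $g\xi(X)=\xi'(X')$, and $g\rho(\Gamma)g^{-1}$ is commensurable with $\rho'(\Gamma')$. Put $z=\varphi^{-1}(x')$. The element $g$ induces $\bar g:\PP(V_z)\to\PP(V'_{x'})$ with $\bar g\xi_z=\xi'_{x'}\circ\varphi$. So $\bar g^{-1}A\xi^1_x=\xi^1_z$ on an arc. Proposition \ref{prop:base} gives $z=x$, and then $A=\bar g$. For uniqueness, an element of $\widehat\Gamma_\rho$ that fixes $x$ and acts trivially on $\PP(V_x)$ acts trivially on $X$, because $\xi^1_x$ is injective. It therefore fixes $\xi^1(X)$ pointwise and is the identity.

It remains to prove the assertions of Corollary \ref{cor:fibers}. The group $\widehat\Gamma_\rho$ acts faithfully on $X$ and preserves each $u^p$. So it contains $\rho(\Gamma)$ with finite index, by Theorem \ref{thm:affine}. Item (1) and the first sentence of item (2) are the case $\rho'=\rho$ of what we have proved. Item (3) follows as well, since commensurable groups have the same closure of attracting flags.

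The stabilizer of $x$ acts faithfully by affine maps in the coordinate $u^1_x$. So a nontrivial element of the countable group $\widehat\Gamma_\rho$ fixes at most two points of $X$, and only countably many stabilizers are nontrivial. If the stabilizer of $x$ in $\Gamma$ is trivial, then its stabilizer in $\widehat\Gamma_\rho$ is a finite group of affine maps, of order at most $2$. Otherwise the latter has an infinite cyclic normal subgroup of finite index consisting of dilations. It then fixes their center, so it is an infinite discrete subgroup of $\R^*$. Such a group is $\Z$ or $\Z\times\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The first claim follows from Proposition \ref{prop:smooth} and Theorem \ref{thm:main}. The limit curve of a representation in $\Hit_3(S')$ is its leaf of type $(0,3)$. So the second claim follows from Propositions \ref{prop:smooth} and \ref{prop:arcs}(3).
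\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:benzecri}]
Recall that $\fC(\RP^d)$ is the quotient by projective maps of the space of properly convex domains, with the Hausdorff topology on closures. The corresponding quotient $\fC^*$ of the space of pointed domains is Hausdorff \cite{Bz}. For non-Fuchsian $\rho\in\Hit_4(S)$ and type $(0,3)$, put
\[ \Omega_\tau=\{(s,w,t)\in\R\times\R^{d-2}\times\R: t>H_\tau(s)+|w|^2\},\qquad M_\rho=\{[\Omega_\tau]:\tau\in X^{(3)}\}. \]
The functions $H_\tau$ are nonnegative, $C^1$ and strictly convex. They grow superlinearly, uniformly in $\tau$, since $\cK$ is compact. So $\overline{\Omega_\tau}$ meets the hyperplane at infinity only in the vertical direction $P$, and that hyperplane is the only supporting hyperplane at $P$. Thus $\Omega_\tau$ is properly convex, strictly convex and $C^1$, and it varies continuously with $\tau$.

If $\sigma$ and $\tau$ have the same first entry, then $f_\sigma=f_\tau^{s_0,r}$ for some $s_0$ and $r\ne0$. Put $\kappa=r(f_\tau(s_0+r)-f_\tau(s_0))>0$. The affine map
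\begin{equation}\label{eq:affine}
(s,w,t)\mapsto\Big(\frac{s-s_0}{r},\ \frac{w}{\sqrt\kappa},\ \frac{t-H_\tau(s_0)-f_\tau(s_0)(s-s_0)}{\kappa}\Big)
\end{equation}
takes $\Omega_\tau$ to $\Omega_\sigma$. So $[\Omega_\tau]$ is a continuous $\Gamma$-invariant function of the first entry of $\tau$. By minimality of the action on $X$, any closed set that meets $M_\rho$ contains it.

To see that $M_\rho$ is closed, we follow Benoist's argument as presented in \cite{N1}. Let $p_\tau=(0,0,H_\tau(1))\in\Omega_\tau$. The automorphisms
\[ (s,w,t)\mapsto(s,\,w-w_0,\,t-2\langle w,w_0\rangle+|w_0|^2) \]
move any point of $\Omega_\tau$ to a point $(s_0,0,t_0)$. Choose $r>0$ with $H_\tau(s_0+r)-rf_\tau(s_0)=t_0$. Then \eqref{eq:affine} sends this point to $p_\sigma$. So the classes of pointed domains lying over $M_\rho$ form the image of the compact space $\Gamma\backslash X^{(3)}$ under $\tau\mapsto[\Omega_\tau,p_\tau]$. This image is closed in $\fC^*$. If $\Omega_m\to\Omega$ with $[\Omega_m]\in M_\rho$, then $(\Omega_m,p)\to(\Omega,p)$ for any $p\in\Omega$, and so $[\Omega]\in M_\rho$. Hence $M_\rho$ is a minimal closed set.

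We claim that if two such domains $\Omega,\tilde\Omega$, built from $H,\tilde H$ for possibly different representations, are related by a projective map $A$, then the corresponding leaves are projectively equivalent. For $d=2$ this is Lemma \ref{lem:graph}. Let $d\ge3$. The boundary $\partial\Omega$ is the union of the quadric spheres
\[ Q_s=\{(s,w,H(s)+|w|^2):w\in\R^{d-2}\}\cup\{P\}. \]
On any smooth path in $\partial\tilde\Omega-\{P\}$ the coordinate $s$ is constant. Otherwise $\tilde H$ would be smooth on an interval, contradicting Lemma \ref{lem:small}(1). So $A$ maps each $Q_s$ into one of the spheres of $\partial\tilde\Omega$, and the same holds for $A^{-1}$. Therefore $A$ matches the two families of spheres and fixes their common point $P$. It then preserves the tangent hyperplane at $P$, and permutes the hyperplanes $s=\text{const}$. Thus
\[ A(s,w,t)=(as+b,\ Bw+sc+e,\ \lambda t+\ell(s,w)), \]
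with $B$ invertible and $\ell$ affine, and
\[ \tilde H(as+b)+|Bw+sc+e|^2=\lambda(H(s)+|w|^2)+\ell(s,w). \]
Comparing the terms that involve both $s$ and $w$ gives $c=0$. Setting $w=0$ shows that the graphs of $H$ and $\tilde H$ are affinely equivalent, which proves the claim.

By Corollary \ref{cor:fibers}(1), $M_\rho$ has the cardinality of the continuum. By Theorem \ref{thm:main}, if $M_{\rho'}$ meets $M_\rho$, then $\rho'$ is conjugate to a representation into the countable group $\widehat\Gamma_\rho$. This happens for only countably many $\rho'\in\Hit_4(S)$. As there are continuum many non-Fuchsian points of $\Hit_4(S)$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem{Bz} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

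\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups}, Adv. Math. \textbf{404} (2022); arXiv:2103.06588.

\bibitem{DK} F. Dal'Bo and I. Kim, \emph{A criterion of conjugacy for Zariski dense subgroups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 647--650.

\bibitem{GS} F. Gardiner and D. Sullivan, \emph{Symmetric structures on a closed curve}, Amer. J. Math. \textbf{114} (1992), 683--736.

\bibitem{Gu1} O. Guichard, \emph{Une dualit\'e pour les courbes hyperconvexes}, Geom. Dedicata \textbf{112} (2005), 141--164.

\bibitem{Gu2} O. Guichard, \emph{Composantes de Hitchin et repr\'esentations hyperconvexes de groupes de surface}, J. Differential Geom. \textbf{80} (2008), 391--431.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Convex foliated projective structures and the Hitchin component for $\mathrm{PSL}_4(\mathbf R)$}, Duke Math. J. \textbf{144} (2008), 381--445.

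\bibitem{La} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{LP} G. Levin and F. Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2179--2190.

\bibitem{N1} A. Nolte, \emph{Leaves of foliated projective structures}, arXiv:2304.01380.

\bibitem{N2} A. Nolte, \emph{On foliations in $\mathrm{PSL}_4(\mathbb R)$-Teichm\"uller theory}, arXiv:2407.02237.

\bibitem{PS} R. Potrie and A. Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017), 885--925.

\bibitem{Sa} A. Sambarino, \emph{Infinitesimal Zariski closures of positive representations}, arXiv:2012.10276.

\bibitem{Th} N. Tholozan, \emph{Teichm\"uller geometry in the highest Teichm\"uller space}, notes available on the author's web page.

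\bibitem{Tu} P. Tukia, \emph{Differentiability and rigidity of M\"obius groups}, Invent. Math. \textbf{82} (1985), 557--578.

\end{thebibliography}

\end{document}
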